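\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Asymptotics for partitions of a square into squares and of a cube into cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every partition of $n^2$ into squares is the list of areas in a dissection of the $n\times n$ square into squares, and we prove the same for cubes in every dimension. The exceptions have proportion $O(\exp(-n^c))$ for some $c>0$, so the number of such lists has a complete asymptotic expansion. For general boxes we find the exact threshold: a typical partition tiles a box of the right volume as soon as its largest cube fits.
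\end{abstract}

\maketitle

\section{Introduction and statements of results}

Fix an integer $d\ge2$. A {\it partition of $N$ into $d$-th powers} is a sequence of multiplicities $m_s\in\N_0$ with $\sum_{s\ge1}m_ss^d=N$. We write $p_d(N)$ for the number of these, so that
\[
	\sum_{N\ge0}p_d(N)q^N=\prod_{s\ge1}\frac1{1-q^{s^d}}.
\]
This product is not modular, but it is accessible to the Circle Method. Hardy and Ramanujan \cite{HR} stated the main term of $p_d(N)$, and Wright \cite{W} proved a full expansion (see also \cite{TWL}). Set
\[
	\lambda_d:=\left(\frac1d\,\Gamma\left(1+\frac1d\right)\zeta\left(1+\frac1d\right)\right)^{\frac d{d+1}},\qquad
	\kappa_d:=\frac{\lambda_d}{(2\pi)^{\frac{d+1}2}}\sqrt{\frac d{d+1}}.
\]
Then there are constants $\beta_{d,j}$ such that, for every fixed $J\in\N$,
\begin{equation}\label{E:Wright}
	p_d(N)=\kappa_dN^{-\frac{3d+1}{2d+2}}e^{(d+1)\lambda_dN^{\frac1{d+1}}}\left(1+\sum_{j=1}^{J-1}\beta_{d,j}N^{-\frac j{d+1}}+O\left(N^{-\frac J{d+1}}\right)\right).
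\end{equation}

A partition into $d$-th powers can be viewed as a collection of $d$-dimensional cubes, $m_s$ of which have side $s$. One may then ask whether these cubes can be assembled into a given box. For a box $B$ with integer sides, let $t(B)$ be the number of multisets of integer-sided cubes that tile $B$. Each multiset is counted once, however many tilings it admits. If $B$ is the cube of side $n$, then we write $t_d(n)$. Clearly $t_d(n)\le p_d(n^d)$. The numbers $t_2(n)$ form sequence A034295 of \cite{OEIS}, and the differences $p_2(n^2)-t_2(n)$ form sequence A092179. Some values, taken from \cite{OEIS}, are shown in Table~\ref{tab}. To our knowledge no asymptotic formula for $t_2(n)$ was known, nor whether a positive proportion of the partitions can be realized.

\begin{table}[!h]
\begin{tabular}{cccc}
	\toprule
	$n$ & $t_2(n)$ & $p_2(n^2)$ & $t_2(n)/p_2(n^2)$\\
	\midrule
	7 & 57 & 98 & 0.582\\
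	10 & 754 & 1116 & 0.676\\
	13 & 7893 & 11592 & 0.681\\
	16 & 83667 & 108963 & 0.768\\
	\bottomrule
\end{tabular}
\medskip
\caption{Partitions of $n^2$ into squares, and those that tile.}\label{tab}
\end{table}

Two lines of earlier work are close to this problem. The first allows arbitrary integer-sided boxes as pieces. The resulting partition function was studied by Gajdzica, Visser, and Zakarczemny \cite{GVZ}. Together with \.Zmija \cite{GVZZ}, they found its asymptotic behavior when one side of $B$ grows, by showing that almost every admissible multiset tiles. When several sides grow, they determined its logarithm asymptotically (see also \cite{GZ}). Their exact tilings are completed with rods $1\times\dots\times1\times c$, which are not available to us.

The second line goes back to Meir and Moser \cite{MM}, who asked for a perfect packing of the squares of side $\frac1k$. Tao \cite{T} for $d=2$, and McClenagan \cite{M} in general, proved that the cubes of side $k^{-\alpha}$, with $k$ sufficiently large, perfectly pack a cube if $\frac1d<\alpha<\frac1{d-1}$. Heuristically, the $k$-th largest cube of a typical partition has side proportional to $k^{-\frac1{d-1}}$, which is the excluded endpoint. The total surface area of the cubes is then much larger than the number of unit cubes. Thus one cannot afford even a gap of width one around each piece.

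In this paper we show that almost all partitions tile nevertheless. Let $p_d(N;h)$ count the partitions of $N$ into $d$-th powers in which all cubes have side at most $h$. Implied constants may depend on $d$ throughout.

\begin{thm}\label{T:Main}
	For every $d\ge2$ there exists $\delta>0$ with the following property. Let $B$ be any $d$-dimensional box with integer sides, volume $N$, and shortest side $h$, and set $H:=hN^{-\frac1{d+1}}$. Then
	\[
		0\le p_d(N;h)-t(B)\ll p_d(N)\exp\left(-H^\delta\right).
	\]
\end{thm}

\begin{rem}
	Any $\delta<\frac1{2(d+1)(d+3)(d+4)}$ is admissible. We have not optimized this value.
\end{rem}

If $B$ is a cube, then the error is smaller than every term of \eqref{E:Wright}.

\begin{cor}\label{C:Cube}
	As $n\to\infty$,
	\[
		t_d(n)=p_d\left(n^d\right)\left(1+O\left(\exp\left(-n^{\frac\delta{d+1}}\right)\right)\right).
	\]
	Hence $t_d(n)$ has the expansion \eqref{E:Wright} with $N=n^d$, to all orders. In particular,
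	\[
		t_2(n)=\frac{\zeta\left(\frac32\right)^{\frac23}}{\sqrt3\,(4\pi)^{\frac76}\,n^{\frac73}}\exp\left(3\cdot2^{-\frac43}\pi^{\frac13}\zeta\left(\tfrac32\right)^{\frac23}n^{\frac23}\right)\left(1+O\left(n^{-\frac23}\right)\right).
	\]
\end{cor}

\begin{rem}
	Two cubes of side $\lfloor\frac n2\rfloor+1$ cannot be packed into a cube of side $n$. So exceptions exist for all large $n$, and their proportion is at least $\exp(-O(n^{\frac d{d+1}}))$. The error term therefore has the correct shape, although we do not determine the best exponent.
\end{rem}

For boxes of arbitrary shape we obtain the limiting proportion of partitions that tile.

\begin{cor}\label{C:Box}
	As $N\to\infty$, we have, uniformly for all boxes $B$ with integer sides and volume $N$,
	\[
		\frac{t(B)}{p_d(N)}=\exp\left(-\frac{N^{\frac1{d+1}}e^{-\lambda_dH^d}}{d\lambda_dH^{d-1}}\right)+o(1).
	\]
	In particular, this proportion passes from $0$ to $1$ at $h\sim N^{\frac1{d+1}}\big(\frac{\log(N)}{(d+1)\lambda_d}\big)^{\frac1d}$.
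\end{cor}

From \cite{M,T} we take two ideas: to arrange cubes of nearly equal size in a perturbed lattice, and to control the unfilled space through its surface area. We get past the critical exponent by exploiting the repetitions among the smaller cubes, with a weight that does not increase from one scale to the next. To obtain a very small exceptional set we cannot rely on unit cubes. Instead we keep all gaps thick and close them with cubes of $d+1$ prime side lengths.

Section~\ref{S:Prelim} collects estimates for $p_d(N)$ and elementary facts on boxes. Section~\ref{S:Pack} contains three packing constructions. We combine them in Section~\ref{S:Main} to prove a deterministic tiling criterion, and from it Theorem~\ref{T:Main}. The corollaries are deduced in Section~\ref{S:Cor}, and Section~\ref{S:Outlook} lists questions that remain.

\section{Preliminaries}\label{S:Prelim}

\subsection{Quotients of partition numbers}
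From now on we write
\[
	\lambda:=\lambda_d,\qquad S:=N^{\frac1{d+1}},\qquad V:=S^d,
\]
so that $N=SV$ and $h=SH$. We set $p_d(m):=0$ for $m<0$.

\begin{lem}\label{L:Ratio}
	For $N\ge2$ and $x\in\N_0$ we have
	\[
		\frac{p_d(N+x)}{p_d(N)}\ll e^{\frac{\lambda x}V},\qquad \frac{p_d(N-x)}{p_d(N)}\ll e^{-\frac{\lambda x}{3V}}.
	\]
	Uniformly for $x\ll V\log^2(N)$, the second quotient equals $e^{-\frac{\lambda x}V}(1+o(1))$ as $N\to\infty$.
\end{lem}

\begin{proof}
	The function $u\mapsto(d+1)u^{\frac1{d+1}}$ is concave and has derivative $\frac1V$ at $N$. By \eqref{E:Wright}, this gives the first bound, and it gives the second with exponent $-\frac{\lambda x}V$ if $x\le\frac N2$. For $\frac N2<x\le N$ we use that $p_d$ is non-decreasing and that $\lfloor\frac N2\rfloor\ge\frac x3$. The last claim follows from Taylor's formula, since $\frac{x^2}{NV}\to0$.
\end{proof}

\subsection{Boxes and their weights}
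All boxes and cubes are axis-parallel and have positive integer sides. Sets are called disjoint if their interiors are. A box is {\it$T$-thick} if all of its sides are at least $T$.

Let $A$ be a box with sides $a_1,\dots,a_d$, and remove from one corner a box with sides $b_j<a_j$. What remains is the disjoint union of the $d$ {\it slabs}
\begin{equation}\label{E:Slabs}
	A_j:=b_1\times\dots\times b_{j-1}\times(a_j-b_j)\times a_{j+1}\times\dots\times a_d .
\end{equation}
With $e_m$ the $m$-th elementary symmetric polynomial, we define for $x\ge0$ the {\it weight}
\[
	\Phi_x(A):=\sum_{k=0}^{d-1}x^ke_{d-1-k}(a_1,\dots,a_d).
\]
Thus $\Phi_0(A)$ is half of the surface area of $A$. The weight is non-decreasing in $x$ and in each side. It is $O(D^{d-1})$ if $x$ and all sides are $O(D)$. Moreover
\begin{equation}\label{E:Thin}
	\vol(A)\le\min(a_1,\dots,a_d)\,\Phi_0(A).
\end{equation}
We extend $\vol$ and $\Phi_x$ additively to finite families of boxes.

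\begin{lem}\label{L:Weight}
	If $a_j-b_j\le y$ for all $j$, then $\sum_{j=1}^d\Phi_y(A_j)\le\Phi_{4y}(A)$.
\end{lem}

\begin{proof}
	Write $a=(a_1,\dots,a_d)$, and let $a^{(j)}$ be $a$ with $a_j$ omitted. We may enlarge the sides of $A_j$ to $y$ and the entries of $a^{(j)}$. This gives
	\[
		\Phi_y(A_j)\le e_{d-1}\big(a^{(j)}\big)+2\sum_{k=1}^{d-1}y^ke_{d-1-k}\big(a^{(j)}\big).
	\]
	Now $\sum_je_{d-1-k}(a^{(j)})=(k+1)e_{d-1-k}(a)$, and $2(k+1)\le4^k$ for $k\ge1$.
\end{proof}

\subsection{Cubes of prime side}
The first part of the next lemma is a known type of result; see \cite{KS,LR}. We give the proof since we need an explicit bound.

\begin{lem}\label{L:Primes}
	Let $\ell_0,\dots,\ell_d$ be distinct primes with product $P$.
	\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
		\item Every $(d+1)P$-thick box can be tiled by cubes with sides in $\{\ell_0,\dots,\ell_d\}$.
		\item Suppose that we are given $c_i$ cubes of side $\ell_i$ for $0\le i\le d$. If $c_i\ell_i^d\ge dP^d$ for all $i$ and $P^d\mid\sum_ic_i\ell_i^d$, then these cubes can be assembled into cubes of side $P$, with none left over.
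	\end{enumerate}
\end{lem}

\begin{proof}
	(1) Let $I$ be a set of $k+1$ of the primes, with product $P_I$. We claim that a $(d+1)P$-thick box whose last $d-k$ sides are divisible by $P_I$ can be tiled using the sides in $I$. More precisely, only the first $k$ sides need to be at least $(d+1)P$. The case $k=0$ is clear, and $k=d$ is the assertion.

	Let $k\ge1$, and let $a$ be the $k$-th side. For $\ell\in I$ choose $0\le u_\ell<\ell$ with $u_\ell\frac{P_I}\ell\equiv a\pmod\ell$. Then $a-\sum_\ell u_\ell\frac{P_I}\ell$ is a non-negative multiple of $P_I$. So $a$ is a sum of numbers of the form $\frac{P_I}\ell$. We slice the box accordingly, and apply the claim for $I\setminus\{\ell\}$ to each slice of thickness $\frac{P_I}\ell$.

	(2) For $i\ge2$ we have $c_i\ge(\ell_0\ell_1)^d$, so $c_i=u_i\ell_0^d+v_i\ell_1^d$ with $u_i,v_i\in\N_0$. Hence the cubes of side $\ell_i$ form $u_i$ cubes of side $\ell_0\ell_i$ and $v_i$ cubes of side $\ell_1\ell_i$. We stack those of side $\ell_0\ell_i$ into cubes of side $P$, and complete the last one with cubes of side $\ell_0$. We do the same with $\ell_1$ in place of $\ell_0$. Altogether this uses volume less than $dP^d$ of each of the sides $\ell_0$ and $\ell_1$.

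	Let $c_0'$ and $c_1'$ count the cubes that remain. Then $P^d\mid c_0'\ell_0^d+c_1'\ell_1^d$, whence $\ell_1^d\mid c_0'$ and $\ell_0^d\mid c_1'$. So these cubes form cubes of side $\ell_0\ell_1$. Their total volume is a multiple of $P^d$, and thus they in turn form cubes of side $P$.
\end{proof}

\section{Packings with thick gaps}\label{S:Pack}
In this section $T$ is any positive integer.

\subsection{A single small cube}
The first construction generalizes the familiar pinwheel of four rectangles around a square.

\begin{lem}\label{L:Frame}
	For every $s\in\N$, the cube of side $s+2T$ can be tiled by one cube of side $s$ and $2^d$ boxes that are $T$-thick.
\end{lem}

\begin{proof}
	For a point $x\in[-T,s+T]^d$ with no coordinate in $\{0,s\}$, let $v_j$ be $-1$, $0$, or $1$ according as $x_j<0$, $0<x_j<s$, or $x_j>s$. For $u\in\{\pm1\}^d$ put $u_0:=-u_d$, and consider the conditions
	\[
		u_j=v_j\ \text{ if }v_j\ne0,\qquad u_j=u_{j-1}\ \text{ if }v_j=0\qquad(1\le j\le d).
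	\]
	For fixed $u$, they say that $v_j=u_j$ if $u_j\ne u_{j-1}$, and that $v_j\in\{0,u_j\}$ otherwise. So they describe a box with sides in $\{T,T+s\}$. For fixed $v\ne0$, they have exactly one solution $u$, found by starting at a non-zero coordinate and proceeding cyclically. For $v=0$ they have none, since they would force $u_d=u_0$.
\end{proof}

\subsection{Cubes of nearly equal size}
Next we give a variant of the perturbed lattices of \cite{M,T}. A skew-symmetric shear keeps diagonal neighbors apart, and a congruence condition keeps the gaps thick.

\begin{lem}\label{L:Block}
	Let $K,\Delta,s\in\N$ with $T\mid\Delta$, set $\rho:=d2^{d+1}K^2\Delta$, and assume that $s\ge4\rho$. Suppose that we are given $K^d$ cubes whose sides lie in $[s,s+\Delta]$ and are congruent to $s$ modulo $T$. Then the cube of side $Ks+2\rho$ can be tiled by these cubes together with
	\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
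		\item $2dK^{d-1}$ boxes that are $T$-thick and have all sides at most $s$, and
		\item further $T$-thick boxes of total volume $O(K^d\rho^2s^{d-2})$.
	\end{enumerate}
\end{lem}

\begin{proof}
	Index the cubes arbitrarily by $i\in\{0,\dots,K-1\}^d$, and write their sides as $s+f(i)$. Let $g_j(i)$ be the sum of $f(i')$ over all $i'$ that agree with $i$ outside the $j$-th coordinate and have $i'_j<i_j$. Then $0\le g_j(i)\le g_j(i)+f(i)\le K\Delta$. Define a skew-symmetric $d\times d$ matrix by $\varepsilon_{jl}:=2^l$ for $j<l$. We place the cube $i$ with its lowest corner at
	\[
		x_j(i):=i_js+g_j(i)+K\Delta\sum_{l=1}^d\varepsilon_{jl}i_l\qquad(1\le j\le d).
	\]
	The endpoints of its $j$-th edge differ from $i_js$ and $(i_j+1)s$ by multiples of $T$, of absolute value at most $K\Delta+d2^dK^2\Delta\le\rho-T$. In particular, all cubes lie in $Q:=[-\rho,Ks+\rho]^d$.

	We first show that distinct cubes $i$ and $i'$ are disjoint. Put $\eta:=i'-i$. If $|\eta_j|\ge2$ for some $j$, then they are separated in direction $j$, as $s\ge2\rho$. If $\eta$ is plus or minus the $j$-th unit vector, then one cube begins in direction $j$ exactly where the other ends, since $\varepsilon_{jj}=0$. Otherwise $\eta\in\{0,\pm1\}^d$ has at least two non-zero entries. The integers
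	\[
		\gamma_j:=\eta_j\sum_{l=1}^d\varepsilon_{jl}\eta_l
	\]
	sum to zero by skew-symmetry. For the least $j$ with $\eta_j\ne0$, the number $\gamma_j$ is a non-empty signed sum of distinct powers of two, and hence is non-zero. So $\gamma_j\ge1$ for some $j$. After interchanging $i$ and $i'$ if necessary, we have $\eta_j=1$ for this $j$, and then
	\[
		x_j(i')-\big(x_j(i)+s+f(i)\big)=g_j(i')-g_j(i)-f(i)+K\Delta\gamma_j\ge0.
	\]

	We next describe the uncovered part of $Q$. Call the intervals $L_r:=[rs+\rho,(r+1)s-\rho]$, $0\le r<K$, {\it long}. Fix $j$ and $(i_l)_{l\ne j}$, and consider the prism of all $x\in Q$ with $x_l\in L_{i_l}$ for $l\ne j$. It meets only the $K$ cubes with these indices $i_l$. Each of them covers its whole cross-section, and they follow one another without gaps. So the uncovered part of the prism consists of two boxes. Their thickness lies between $T$ and $2\rho$, and their other sides equal $s-2\rho$. In these boxes $x_j$ is the only coordinate outside the long intervals, so boxes from different prisms are disjoint. These are the boxes in (1).

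	Every other uncovered point has at least two coordinates outside the long intervals. Such points have total volume $O((K\rho)^2(Ks)^{d-2})$. Finally, all faces of $Q$, of the cubes, and of the boxes in (1) have their constant coordinate in
	\[
		G:=\{rs+uT:\ r,u\in\mathbb Z,\ 0\le r\le K,\ |uT|\le\rho\}.
	\]
	Distinct elements of $G$ differ by at least $T$. The remaining region is a union of cells of the grid $G^d$, and these are $T$-thick.
\end{proof}

\subsection{Cubes with repeated sides}
The last construction handles arbitrarily many scales at once. For a family $\cC$ of cubes, we let $\cC_{>y}$ consist of its members of side greater than $y$. We define $C_0$ to be $d$ times the weight $\Phi_8$ of the unit cube.

\begin{lem}\label{L:Greedy}
	Let $T\le\sigma_0\le D$. Let $\cB$ be a finite family of disjoint $T$-thick boxes with all sides at most $D$, and let $\cC$ be a finite family of cubes with sides in $[T,\sigma_0]$. Set $F:=\Phi_{8\sigma_0}(\cB)+C_0\sigma_0D^{d-1}$, and assume that
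	\begin{equation}\label{E:Room}
		\vol(\cB)-\vol\left(\cC_{>\frac\sigma4}\right)>2\sigma F\qquad\text{for all }\sigma\in[T,\sigma_0].
	\end{equation}
	Then the union of $\cB$ can be tiled by $\cC$ and a family $\cB'$ of $T$-thick boxes with $\Phi_0(\cB')\le F$.
\end{lem}

\begin{proof}
	We work in rounds $\sigma=\sigma_0,\frac{\sigma_0}4,\frac{\sigma_0}{16},\dots$, as long as $\sigma\ge T$. In round $\sigma$ we place the cubes with sides in $(\frac\sigma4,\sigma]$, one side length after another. The free space is always kept as a family of $T$-thick boxes with sides at most $D$. Call a free box {\it wide} if all of its sides are at least $2\sigma$, and set
	\[
		\Psi:=\sum_{A\text{ wide}}\Phi_{8\sigma}(A)+\sum_{A\text{ not wide}}\Phi_{2\sigma}(A).
	\]
	Initially $\Psi\le\Phi_{8\sigma_0}(\cB)$. Passing from $\sigma$ to $\frac\sigma4$ does not increase $\Psi$.

	Suppose that cubes of side $s$ remain to be placed and that there is a wide box, with sides $a_j$. Set $b_j:=s\lfloor\frac{a_j-T}s\rfloor$, which is at least $s$. We split the box into a corner with sides $b_j$ and the slabs \eqref{E:Slabs}. Since $T\le a_j-b_j<2\sigma$, the slabs are $T$-thick and not wide. By Lemma~\ref{L:Weight} with $y=2\sigma$, they contribute no more to $\Psi$ than the wide box did.

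	If enough cubes of side $s$ remain, then we fill the corner completely. Otherwise we put all remaining ones into the corner in lexicographic order. The rest of the corner is then a union of at most $d$ boxes whose sides are multiples of $s$. These are $T$-thick and add at most $C_0D^{d-1}$ to $\Psi$. This second case occurs at most once for each integer $s\le\sigma_0$. Hence $\Psi\le F$ at all times.

	It remains to see that a wide box is always available. If there were none, then by \eqref{E:Thin} the free volume would be at most $2\sigma\Psi\le2\sigma F$. As only cubes of $\cC_{>\frac\sigma4}$ have been placed, this contradicts \eqref{E:Room}.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Main}

\subsection{The set-up}
Let $B$ have sides $h=n_1\le\dots\le n_d$. Let $Y$ be an integer that is sufficiently large in terms of $d$, and put
\[
	Z:=Y^{2d+6},\qquad K:=Z^{d+1}.
\]
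No implied constant depends on $Y$. We assume that $H\ge K^{d+4}$. Since $h^d\le N$, this gives
\begin{equation}\label{E:Large}
	S\ge H^d\ge K^{2d+8}.
\end{equation}
For a partition $(m_s)$ of $N$ we write $M(\sigma):=\sum_{s\le\sigma}m_ss^d$, and we consider the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
	\item Every cube has side at most $h-Z$.
	\item The cubes of side greater than $SY$ have total volume at most $NK^{-2d}$.
	\item We have $M(\sigma)\ge\frac{V\sigma}{4Y}$ for all real $\sigma\in[Y,\frac SY]$.
	\item There are at least $d+1$ primes $\ell\in(Y,2Y]$ with $m_\ell\ell^d\ge\frac VY$.
\end{enumerate}

\subsection{A criterion for tiling}

\begin{prop}\label{P:Tile}
	Every partition of $N$ into $d$-th powers that satisfies {\rm(C1)--(C4)} tiles $B$.
\end{prop}

\begin{proof}
	Choose primes $\ell_0,\dots,\ell_d$ as in (C4), let $P$ be their product, and set
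	\[
		T:=(d+1)P,\qquad\sigma_0:=\frac S{Z^d},\qquad D:=SZ,\qquad\Delta:=TK^dZ^2,\qquad\rho:=d2^{d+1}K^2\Delta.
	\]
	For large $Y$ we have $2Y<T\le Y^{d+2}$. Together with \eqref{E:Large}, this yields
	\begin{equation}\label{E:Sizes}
		T^2\le\frac Z{Y^2},\qquad\Delta\le\rho\le K^{d+3},\qquad\sigma_0\ge K\rho.
	\end{equation}
	In this proof, thick means $T$-thick. Along the way we set aside certain thick boxes of small total volume, which we call {\it dust}.

	\medskip\noindent{\it Step 1: Grouping the large cubes.}
	Sort the cubes with sides $s\in(\sigma_0,SY]$ into classes according to $\lfloor\frac s\Delta\rfloor$ and the residue of $s$ modulo $T$. In each class form as many groups of $K^d$ cubes as possible. We apply Lemma~\ref{L:Block} to each group, with $s$ its smallest side, and call the resulting cube of side $a=Ks+2\rho$ a {\it container}. The boxes from Lemma~\ref{L:Block} (2) are declared to be dust. As the numbers $(Ks)^d$ sum to at most $N$, this dust has volume
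	\[
		\ll\frac{N\rho^2}{\sigma_0^2}=\frac{V\rho^2Z^{2d}}S\le\frac VZ.
	\]
	Every ungrouped cube of side $a>\sigma_0$ is regarded as a container by itself. We claim that
	\begin{equation}\label{E:Surface}
		\sum_{\text{containers}}a^{d-1}\ll\frac VZ.
	\end{equation}
	Indeed, the groups contribute $O(\frac N{K\sigma_0})=O(\frac VZ)$. There are $O(\frac{TSY}\Delta)$ classes, and so $O(\frac{SY}{Z^2})$ ungrouped cubes with sides in $(\sigma_0,SY]$. These contribute $O(\frac{VY^d}{Z^2})$. By (C2), the cubes of side greater than $SY$ contribute at most $VK^{-2d}$.

	\medskip\noindent{\it Step 2: Placing the containers.}
	We round the sides of the containers and pack them in layers, as in \cite{GVZZ}. Every container has $a+T\le h$. For single cubes this follows from (C1), and for groups from $a\ll KSY\le hK^{-2}$. Assign to each container the least number $b\ge a+T$ of the form $\lfloor h(1+\frac1K)^{-i}\rfloor$ with $i\in\N_0$. Then
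	\[
		a+T\le b\le\min\left(h,\left(1+\tfrac1K\right)(a+T)\right).
	\]
	The number of values $b$ that occur is $O(K\log(\frac h{\sigma_0}))=O(K\log(H))$. By (C2), the largest of them is $O(KSY+N^{\frac1d}K^{-2})=O(n_dK^{-2})$. Hence the sum of the distinct values is $O(\frac{n_d}K)$.

	A {\it layer} of height $b$ is a box $n_1\times\dots\times n_{d-1}\times b$. It can be cut into $\prod_{j<d}\lfloor\frac{n_j}b\rfloor$ {\it cells}, all of whose sides lie in $[b,2b]$. Its volume per cell is at most
	\begin{equation}\label{E:Cell}
		b^d\left(1+\frac{2b}h\right)^{d-1}.
	\end{equation}
	For each $b$ we take just enough layers to give each container with this value its own cell.

	Consider a container whose cubes have total volume $v$. If their sides are at most $SY$, then \eqref{E:Cell} is at most $v(1+O(\frac1K))$, by \eqref{E:Sizes} and since $b\ll hK^{-2}$. Otherwise \eqref{E:Cell} is $O(v)$, and (C2) applies. The incomplete layers, at most one for each $b$, have total volume $O(\frac NK)$. So all layers together have volume at most
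	\[
		N-M(\sigma_0)+O\left(\frac NK\right).
	\]
	By (C3) we have $M(\sigma_0)\ge\frac Z{4Y}\cdot\frac NK$. For large $Y$ the layers can therefore be stacked in $B$, and they leave a final box of height at least $\frac{n_d}K\ge D$.

	Put each container in a corner of its cell. Apart from the dust, the space not covered by cubes now consists of the following thick boxes: the slabs \eqref{E:Slabs} in the occupied cells, the empty cells, the final box, and the boxes from Lemma~\ref{L:Block} (1). We cut every side exceeding $D$ into pieces with lengths in $[\frac D4,D]$, and call the resulting family $\cB$. We claim that
	\begin{equation}\label{E:Free}
		\vol(\cB)=M(\sigma_0)-O\left(\frac VZ\right),\qquad\Phi_{8\sigma_0}(\cB)\ll\frac VZ.
	\end{equation}
	The first statement follows from the bound for the dust.

	For the second, note that a box which gets cut is either the final box or lies in a cell with $b\ge\frac D2$. So cutting produces $O(ND^{-d})$ pieces, of total weight $O(\frac ND)=O(\frac VZ)$. The uncut boxes in a cell, including those inside its container, have total weight $O(b^{d-1})$. Here we use that each of the $2dK^{d-1}$ boxes from Lemma~\ref{L:Block} (1) has weight $O(s^{d-1})$. For the occupied cells, these bounds sum to $O(\frac VZ)$ by \eqref{E:Surface}. For each $b$, the empty cells lie in one layer and contribute $O(\frac N{n_d})=O(\frac VH)$. Summing over $b$ gives $O(\frac{VK\log(H)}H)=O(\frac VZ)$. This proves \eqref{E:Free}.

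	\medskip\noindent{\it Step 3: Placing the small cubes.}
	We keep all cubes of sides $\ell_0,\dots,\ell_d$ in reserve. From the other cubes of side at most $\sigma_0$ we build a family $\cC$ as follows. Cubes of side $s\ge T$ are unchanged. For each $s<T$, we glue batches of $T^d$ cubes of side $s$ into cubes of side $sT$. Fewer than $T^d$ cubes of side $s$ are left, and we enlarge each of them to side $s+2T$ by Lemma~\ref{L:Frame}. The boxes added in this way are declared to be dust. Their volume is $O(T^{2d+1})=O(\frac VZ)$. All new cubes have sides in $[T,T^2]$, and $T^2\le\sigma_0$.

	We apply Lemma~\ref{L:Greedy} to $\cB$ and $\cC$. Since $\sigma_0D^{d-1}=\frac VZ$, we have $F\ll\frac VZ$ by \eqref{E:Free}. If $\sigma>4T^2$, then by (C3) the left-hand side of \eqref{E:Room} is
	\[
		M\left(\frac\sigma4\right)-O\left(\frac VZ\right)\ge\frac{V\sigma}{16Y}-O\left(\frac VZ\right),
	\]
	whereas the right-hand side is $O(\frac{V\sigma}Z)$. If $\sigma\le4T^2$, then the reserve shows that the left-hand side is at least $\frac VY-O(\frac VZ)$, whereas the right-hand side is $O(\frac V{Y^2})$ by \eqref{E:Sizes}. So \eqref{E:Room} holds for large $Y$. After placing $\cC$, the uncovered space consists of the dust and a family $\cB'$ of thick boxes with $\Phi_0(\cB')\ll\frac VZ$.

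	\medskip\noindent{\it Step 4: Closing the gaps.}
	From each box of $\cB'$ whose sides $a_j$ are all at least $2T$, we remove the corner with sides $P\lfloor\frac{a_j-T}P\rfloor\ge T$ and divide it into cubes of side $P$. The slabs that remain are thick and have thickness less than $2T$. These slabs, the other boxes of $\cB'$, and the dust have total volume at most
	\[
		2T\Phi_0(\cB')+O\left(\frac VZ\right)\ll\frac V{Y^2}.
	\]
	We tile all of them by Lemma~\ref{L:Primes} (1). By (C4) the reserve suffices for this, and for each $i$ the unused cubes of side $\ell_i$ still have volume at least $\frac V{2Y}\ge dP^d$.

	The uncovered space is now a disjoint union of cubes of side $P$. Its volume equals that of the unused cubes, because we started with a partition of $N$. Lemma~\ref{L:Primes} (2) completes the tiling.
\end{proof}

\subsection{Counting the exceptions}

\begin{lem}\label{L:Count}
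	Among the partitions counted by $p_d(N;h)$, at most $O(p_d(N)e^{-\frac Y2})$ violate one of {\rm(C1)--(C4)}.
\end{lem}

\begin{proof}
	Choose one of the $p_d(N)$ partitions uniformly at random. Removing $k$ cubes of side $s$ and using Lemma~\ref{L:Ratio} gives
	\begin{equation}\label{E:Tail}
		\mathbb P(m_s\ge k)=\frac{p_d(N-ks^d)}{p_d(N)}\ll e^{-\frac{\lambda ks^d}{3V}}.
	\end{equation}
	Hence a side in $(h-Z,h]$ occurs with probability $O(Ze^{-\frac\lambda3(\frac H2)^d})=O(e^{-Y})$. This deals with (C1). Also by \eqref{E:Tail}, the expected volume of the cubes of side greater than $SY$ is
	\[
		\ll\sum_{s>SY}s^de^{-\frac\lambda3\left(\frac sS\right)^d}\ll Ne^{-\frac\lambda4Y^d}.
	\]
	By Markov's inequality, (C2) fails with probability $O(K^{2d}e^{-\frac\lambda4Y^d})=O(e^{-Y})$.

	For the other two conditions, call an integer $s\in[2,\frac SY]$ {\it light} if $m_ss^d<\frac VY$. We claim that there is a constant $C=C(d)$ such that, for every non-empty set $I$ of integers in $[2,\frac SY]$,
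	\begin{equation}\label{E:Light}
		\mathbb P(\text{all }s\in I\text{ are light})\le\left(\frac CY\right)^{|I|}.
	\end{equation}
	Set $k_s:=\lceil\frac V{Ys^d}\rceil$. Then $s$ is light if and only if $m_s<k_s$, and we have $k_ss^d\le\frac{2V}Y$. Take a partition in which all $s\in I$ are light, and choose integers $0\le j_s<Y$ for $s\in I$. Add $j_sk_s$ cubes of side $s$ for each $s\in I$. Then add unit cubes until the total volume is $N':=N+\lceil2V|I|\rceil$.

	From the result we recover each $j_s$ as the integer part of the new multiplicity divided by $k_s$, and then we recover the original partition. So the probability in \eqref{E:Light} is at most $Y^{-|I|}\frac{p_d(N')}{p_d(N)}$. Lemma~\ref{L:Ratio} now gives the claim.

	If (C3) fails at $\sigma$, then with $k:=\lfloor\sigma\rfloor\ge Y$, at least $k-1-\frac{k+1}4\ge\frac k2$ integers in $[2,k]$ are light. By \eqref{E:Light}, the probability that this happens for some $k$ is at most
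	\[
		\sum_{k\ge Y}2^k\left(\frac CY\right)^{\frac k2}\ll e^{-Y}.
	\]
	Finally, let $r$ be the number of primes in $(Y,2Y]$, so that $r\sim\frac Y{\log(Y)}$ by the Prime Number Theorem. If (C4) fails, then at least $r-d$ of them are light. This has probability at most $Y^d(\frac CY)^{r-d}\ll e^{-\frac Y2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
	A cube contained in $B$ has side at most $h$, so $t(B)\le p_d(N;h)$. For the other inequality set $E:=(2d+6)(d+1)(d+4)$ and $Y:=\lfloor H^{\frac1E}\rfloor$. Then $K^{d+4}=Y^E\le H$. If $Y$ is bounded in terms of $d$, then so is $H$, and the claim is trivial. Otherwise Proposition~\ref{P:Tile} and Lemma~\ref{L:Count} yield
	\[
		p_d(N;h)-t(B)\ll p_d(N)e^{-\frac Y2}.
	\]
	This gives the theorem for any fixed $0<\delta<\frac1E$.
\end{proof}

\section{Proof of Corollary \ref{C:Cube} and Corollary \ref{C:Box}}\label{S:Cor}

\subsection{Proof of Corollary \ref{C:Cube}}
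For the cube of side $n$ we have $N=n^d$, $h=n$, and $H=n^{\frac1{d+1}}$. No part exceeds $N$, so $p_d(N;h)=p_d(N)$. The first claim is therefore a special case of Theorem~\ref{T:Main}. The others follow from \eqref{E:Wright}, using that $\lambda_2=2^{-\frac43}\pi^{\frac13}\zeta(\frac32)^{\frac23}$.\qed

\subsection{Proof of Corollary \ref{C:Box}}
We find the distribution of the largest cube by the inclusion--exclusion argument of Erd\H os and Lehner \cite{EL}. For real $H>0$ define
\[
	\mu(H):=\frac{Se^{-\lambda H^d}}{d\lambda H^{d-1}},
\]
which decreases continuously from $\infty$ to $0$. We first show that, uniformly in $H$,
\begin{equation}\label{E:Gumbel}
	\frac{p_d(N;SH)}{p_d(N)}=e^{-\mu(H)}+o(1).
\end{equation}
Both $\frac{p_d(N;SH)}{p_d(N)}$ and $e^{-\mu(H)}$ are non-decreasing in $H$ and lie in $[0,1]$. So it suffices to prove \eqref{E:Gumbel} when $H$ is determined by $\mu(H)=\mu_0$, for a fixed $\mu_0>0$.

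In this case $H\to\infty$. The numbers $w_s:=e^{-\frac{\lambda s^d}V}$ with $s>SH$ tend to zero uniformly, and
\[
	\sum_{s>SH}w_s=S\int_H^\infty e^{-\lambda u^d}du+o(1)=\mu_0+o(1).
\]
For fixed $r\in\N$ we consider
\[
	\Sigma_r:=\sum_{SH<s_1<\dots<s_r}\frac{p_d\left(N-s_1^d-\dots-s_r^d\right)}{p_d(N)}.
\]
This sum has at most $N^r$ non-zero terms. By Lemma~\ref{L:Ratio}, those with $s_r^d>V\log^2(N)$ contribute $o(1)$, and each of the others equals $w_{s_1}\cdots w_{s_r}(1+o(1))$. Hence $\Sigma_r\to\frac{\mu_0^r}{r!}$. By the Bonferroni inequalities, the proportion of partitions with no side exceeding $SH$ tends to $e^{-\mu_0}$. This proves \eqref{E:Gumbel}.

If $H\ge\log(\log(N))$, then the corollary follows from \eqref{E:Gumbel} and Theorem~\ref{T:Main}. For smaller $H$ we have $\mu(H)\to\infty$ uniformly, and it follows from \eqref{E:Gumbel} and $0\le t(B)\le p_d(N;h)$.\qed

\section{Outlook}\label{S:Outlook}
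Two questions are left open by our arguments. The first concerns the true size of the exceptional set. For the cube, its proportion lies between $\exp(-O(n^{\frac d{d+1}}))$ and $O(\exp(-n^{\frac\delta{d+1}}))$. To approach the lower bound one would have to tile with partitions whose smallest side is almost as large as $N^{\frac1{d+1}}$. Lemma~\ref{L:Primes} gives no information in that range.

The second concerns thin boxes. Below the threshold of Corollary~\ref{C:Box}, the natural quantity to compare $t(B)$ with is $p_d(N;h)$, which is then much smaller than $p_d(N)$. We do not know whether $t(B)\sim p_d(N;h)$ holds under the sole assumption that $h\to\infty$.

\begin{thebibliography}{99}

\bibitem{EL} P. Erd\H os and J. Lehner, {\it The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. {\bf 8} (1941), 335--345.

\bibitem{GVZ} K. Gajdzica, R. Visser, and M. Zakarczemny, {\it Rectangle partitions generalizing integer partitions}, arXiv:2509.20495.

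\bibitem{GVZZ} K. Gajdzica, R. Visser, M. Zakarczemny, and B. \.Zmija, {\it Asymptotics for the rectangle and box partition functions}, arXiv:2611.37813.

\bibitem{GZ} K. Gajdzica and M. Zakarczemny, {\it A note on the partition function of a rectangle}, arXiv:2608.08762.

\bibitem{HR} G. H. Hardy and S. Ramanujan, {\it Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) {\bf 17} (1918), 75--115.

\bibitem{KS} G. Katona and D. Sz\'asz, {\it Matching problems}, J. Combin. Theory Ser. B {\bf 10} (1971), 60--92.

\bibitem{LR} D. Labrousse and J. L. Ram\'irez Alfons\'in, {\it A tiling problem and the Frobenius number}, in: Additive Number Theory, Springer, New York, 2010.

\bibitem{M} R. McClenagan, {\it Perfectly packing a cube by cubes of nearly harmonic sidelength}, arXiv:2204.06038.

\bibitem{MM} A. Meir and L. Moser, {\it On packing of squares and cubes}, J. Combin. Theory {\bf 5} (1968), 126--134.

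\bibitem{OEIS} OEIS Foundation, {\it The On-Line Encyclopedia of Integer Sequences}, entries A034295, A037444, and A092179.

\bibitem{T} T. Tao, {\it Perfectly packing a square by squares of nearly harmonic sidelength}, arXiv:2202.03594.

\bibitem{TWL} G. Tenenbaum, J. Wu, and Y.-L. Li, {\it Power partitions and saddle-point method}, J. Number Theory {\bf 204} (2019), 435--445.

\bibitem{W} E. M. Wright, {\it Asymptotic partition formulae. III. Partitions into $k$-th powers}, Acta Math. {\bf 63} (1934), 143--191.

\end{thebibliography}

\end{document}
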